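\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\tilt}{tilt}
\newcommand{\stt}{\mathrm{s}\tau\text{-}\mathrm{tilt}\,}
\newcommand{\smd}{\underline{\mathrm{mod}}\,}
\newcommand{\Se}{\mathbb{S}}

\begin{document}
\title[Tilting modules over Harada algebras]{Tilting modules of higher projective dimension over Harada algebras}
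\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yamaura classified the tilting modules of projective dimension at most one over a Harada algebra. We treat higher projective dimension, with no further hypothesis on the algebra. Up to dimension two, the tilting modules form a finite poset, isomorphic to the corresponding poset of an explicit Nakayama algebra. Up to dimension three, we classify them by means of rigid representations of an explicit acyclic quiver, and we give a Dynkin criterion for their number to be finite. In dimension five, the support $\tau$-tilting poset of every triangular algebra occurs as an interval.
\end{abstract}
\maketitle

\section{Main results}

Harada algebras go back to work of Harada in the 1980s. They include all basic Nakayama algebras and all basic self-injective algebras, and their ring structure was determined by Oshiro (see \cite{BO}). They can be defined by the shape of their projective modules.

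\begin{define}\label{def_H}
A basic algebra $R$ is a \emph{left Harada algebra} if its indecomposable projective modules can be listed as $P_{ij}$ $(1\le i\le m,\ 1\le j\le n_i)$ in such a way that $P_{i1}$ is injective and $P_{i,j+1}=\rad P_{ij}$ for $j<n_i$.
\end{define}

Our subject is their tilting modules in the sense of Miyashita \cite{M} and Happel \cite{H}.

\begin{define}
A module $T$ is \emph{self-orthogonal} if $\Ext^{>0}_R(T,T)=0$. It is a \emph{tilting module} if, in addition, $\pd T<\infty$ and $R$ has a finite coresolution by modules in $\add T$. We write $\tilt_dR$ for the set of isomorphism classes of basic tilting modules with $\pd T\le d$. It is partially ordered by $T\ge T'\Leftrightarrow\Ext_R^{>0}(T,T')=0$.
\end{define}

For a left Harada algebra $R$, Yamaura \cite[Theorem 1.3]{Y} showed that the indecomposable modules of projective dimension one are the $P_{ia}/P_{ib}$ with $a<b\le n_i$. His main theorem \cite[Theorem 1.4]{Y} is a bijection
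\[
\tilt_1R\longrightarrow \tilt_1\mathrm{T}_{n_1}(K)\times\cdots\times\tilt_1\mathrm{T}_{n_m}(K),
\]
where $\mathrm{T}_n(K)$ is the upper triangular matrix algebra. Iyama and Zhang \cite{IZ} extended this to all $1$-Gorenstein algebras, by identifying $\tilt_1$ with the support $\tau$-tilting modules \cite{AIR} over a factor algebra. For $d>1$ they studied the existence of a minimum in $\tilt_d$, but their bijection, like Yamaura's, concerns $d=1$. We classify $\tilt_2R$ and $\tilt_3R$ for every left Harada algebra, and we show what stands in the way of a classification for all $d$.

Let $R$ be a left Harada algebra with $|R|$ simple modules. We call the indices $i$ \emph{blocks} and the pairs $(i,j)$ \emph{vertices}, and we write $S_{ij}$ for the top of $P_{ij}$. A vertex $(i,j)$ is \emph{inner} if $j<n_i$ and \emph{terminal} if $j=n_i$. An injective map $s$ from blocks to vertices is defined by
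\[
\soc P_{k1}\simeq S_{s(k)}.
\]
If $s(k)=(i,c)$ is inner, we say that $k$ is \emph{attached to} $i$ and put $c_k:=c$. Then the uniserial module $P_{i1}/P_{i,c+1}$, with composition factors $S_{i1},\dots,S_{ic}$, embeds in $P_{k1}$, uniquely up to a scalar. The nonzero submodules of the image are
\[
V_{k1}\supset V_{k2}\supset\cdots\supset V_{kc},\qquad V_{ka}\simeq P_{ia}/P_{i,c+1}.
\]

In dimension two, Nakayama algebras take over the role of the algebras $\mathrm{T}_n(K)$.

\begin{thm}\label{thm2}
Let $R$ be a left Harada algebra.
\begin{enumerate}
\item The indecomposable modules of projective dimension two are the $P_{kl}/V_{ka}$, where $k$ is an attached block, $1\le l\le n_k$ and $1\le a\le c_k$.
\item There are a Nakayama algebra $R'$ with $|R'|=|R|$, not necessarily connected, and an isomorphism of posets $\tilt_2R\simeq\tilt_2R'$ preserving projective dimension. In particular, $\tilt_2R$ is finite.
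\end{enumerate}
\end{thm}

The algebra $R'$ is constructed from the $n_i$ and $s$ in Section 3.

In dimension three the quiver of $R$ also matters. Call a block $i$ a \emph{node} if some block is attached to $i$ and every vertex $y$ with $\Ext^1_R(S_y,S_{i1})\ne0$ lies in the image of $s$. We define an acyclic quiver $\Delta$ as follows.
\begin{itemize}
\item Each node $i$ gives a \emph{source arm}. Its vertices are the $(k,l)$ with $k$ attached to $i$ and $1\le l\le n_k$, ordered lexicographically by $(c_k,l)$. There is an arrow from each vertex to the next.
\item Each block $h$ with $s(h)$ terminal and $n_h\ge2$ gives a \emph{sink arm} $(h,2)\to(h,3)\to\cdots\to(h,n_h)$.
\item There are $\dim\Ext^1_R(S_{s(h)},S_{i1})$ arrows from the last vertex of the source arm of $i$ to the first vertex of the sink arm of $h$.
\end{itemize}
A set $\Sigma$ of vertices of $\Delta$ is \emph{admissible} if, whenever $(k,l)\in\Sigma$ and $k$ is attached to $i$, none of $(i,2),\dots,(i,c_k+1)$ lies in $\Sigma$. The quiver $\Delta_\Sigma$ is defined by the same rules as $\Delta$, after shortening each arm to its vertices in $\Sigma$ and discarding empty arms.

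The \emph{outer neighbour} of a vertex is its predecessor in a source arm, and its successor in a sink arm. For a representation $Y$ of $\Delta$, let $\Sigma(Y)$ be the set of vertices at which $Y$ has larger dimension than at the outer neighbour. A missing neighbour counts as dimension zero.

\begin{thm}\label{thm3}
Let $R$ be a left Harada algebra.
\begin{enumerate}
\item The indecomposable modules of projective dimension at most three are finitely many local modules, listed in Section 4, and a family of modules $M(Y)$. Here $Y$ runs over the indecomposable representations of $\Delta$ that are nonzero at the last vertex of some source arm.
\item The elements of $\tilt_3R$ are exactly the self-orthogonal direct sums of $|R|$ distinct modules from this list. The dimensions of all extension groups between these modules are given by \eqref{rec}, \eqref{cross} and Proposition \ref{values}. In particular, the poset $\tilt_3R$ depends only on the $n_i$, $s$ and $\Delta$.
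\item $M(Y)$ is a direct summand of a module in $\tilt_3R$ if and only if $\Ext^1_\Delta(Y,Y)=0$ and $\Sigma(Y)$ is admissible.
\item $\tilt_3R$ is finite if and only if $\Delta_\Sigma$ is a disjoint union of Dynkin quivers for every admissible $\Sigma$.
\end{enumerate}
\end{thm}

The numerical criterion in (2) is not automatic. Over general algebras, a self-orthogonal module of finite projective dimension need not be a summand of a tilting module \cite{RS}, even if it has the right number of summands \cite{CT}.

One would like Theorem \ref{thm2}(2) to hold for every $d$. Our last theorem shows how far this is from the truth. An algebra $A$ is \emph{triangular} if its quiver is acyclic, and $\stt A$ denotes its poset of basic support $\tau$-tilting modules.

\begin{thm}\label{thm5}
\begin{enumerate}
\item Let $Q$ be a connected quiver with at least one arrow in which every vertex is a sink or a source. Then $\stt KQ$ is isomorphic to an interval in $\tilt_3R$ for some left Harada algebra $R$.
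\item Let $A$ be any triangular algebra. Then $\stt A$ is isomorphic to an interval in $\tilt_5R$ for some left Harada algebra $R$.
\end{enumerate}
\end{thm}

Taking for $Q$ the Kronecker quiver, we obtain the exact range of finiteness.

\begin{cor}
The set $\tilt_dR$ is finite for every left Harada algebra $R$ if and only if $d\le2$.
\end{cor}

By (2), a description of the posets $\tilt_dR$ for any one $d\ge5$ would include one of $\stt A$ for all triangular algebras. The case $d=4$ is left open: we neither classify $\tilt_4R$ nor prove an analogue of (2) for it.

Algebras are finite dimensional over an algebraically closed field $K$, modules are finite dimensional right modules, and $D=\Hom_K(-,K)$.

\section{Flags on the socle of a syzygy}

This section provides tools valid in every projective dimension. We first recover a module from its syzygy and linear data on the socle. We then compute extension groups and prove a completion result.

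Let $R$ be a left Harada algebra. Put $E_k:=P_{k1}$, $E:=\bigoplus_kE_k$ and $J_k:=\rad P_{kn_k}$. We write $P_M$ for the projective cover of $M$ and $\Omega M\subset P_M$ for the syzygy. A module is \emph{torsionless} if it embeds in a projective module, or equivalently if its socle lies in $\add\soc E$. Torsionless modules are therefore closed under submodules and extensions. Our first lemma extends \cite[Lemmas 2.2 and 2.3]{Y} from projective modules to arbitrary ones.

\begin{lemma}\label{key}
Let $P$ and $P'$ be projective modules.
\begin{enumerate}
\item A map $f:W\to E_k$ has image in $J_k$ if $f(\soc W)=0$, or if $W$ has no nonzero projective summand.
\item If $W\subset P$, then every map $W\to P'$ vanishing on $\soc W$ extends to a map $P\to P'$ vanishing on $\soc P$.
\item Two monomorphisms $f,g:W\to P$ that agree on $\soc W$ differ by an automorphism of $P$.
\end{enumerate}
\end{lemma}

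\begin{proof}
(1) A submodule of $E_k$ not contained in $J_k$ is one of the $P_{kl}$. If this is the image of $f$, then $f$ is injective on a summand $P_{kl}$ of $W$.

(2) Extend the map by zero to $W+\soc P$, and then to a map from $P$ to the injective hull of $P'$. By (1), its image lies in $P'$.

(3) By (2), $g-f=hf$ with $h(\soc P)=0$. The map $1+h$ is injective on the socle, so it is an automorphism.
\end{proof}

Put $\sigma_kW:=\Hom_R(S_{s(k)},W)$ and $\sigma W:=(\sigma_kW)_k$. A \emph{flag} on $W$ is a family $F$ of subspaces
\[
0=F_{k0}\subset F_{k1}\subset\cdots\subset F_{kn_k}=\sigma_kW\qquad(1\le k\le m),
\]
with equalities allowed. A projective module has a canonical flag, in which $F_{kl}$ is spanned by the socles of the summands $P_{kl'}$ with $l'\le l$. We will use the following two facts, where $P$ and $P'$ are projective.
\begin{itemize}
\item[(F1)] The linear maps $\sigma P\to\sigma P'$ induced by homomorphisms are exactly those preserving the flags.
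\item[(F2)] If $W$ has no nonzero projective summand, then every linear map $\sigma W\to\sigma P$ is induced by a homomorphism.
\end{itemize}
The first holds because $P_{k'l'}$ embeds in $P_{kl}$ if and only if $k=k'$ and $l'\ge l$. For the second, extend to the injective hull of $P$ and use Lemma \ref{key}(1).

A \emph{flagged module} is a pair $(W,F)$, where $W$ is torsionless without nonzero projective summands and $F$ is a flag on $W$. Take a projective $P$ with an isomorphism $\sigma W\simeq\sigma P$ of flagged spaces. By (F2) it is induced by a monomorphism $W\to P$, whose cokernel we denote by $M(W,F)$.

\begin{prop}\label{flag}
The assignment $(W,F)\mapsto M(W,F)$ is a bijection from isomorphism classes of flagged modules to isomorphism classes of modules without nonzero summands of projective dimension at most one. It respects direct sums, and $\Omega M(W,F)\simeq W$.
\end{prop}

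\begin{proof}
By (F1) and Lemma \ref{key}(3), $M:=M(W,F)$ depends only on the isomorphism class of $(W,F)$. By Lemma \ref{key}(1), $W\subset\rad P$. Hence $P=P_M$, and $(W,F)$ is recovered as $\Omega M$ with the flag of $P_M$. A summand of $M$ of projective dimension one would give a projective summand of $W$, and a nonzero projective summand would contradict $\soc W=\soc P$.

Conversely, let $M$ have no such summands, and put $W:=\Omega M\subset P:=P_M$. Write $W=Q\oplus W_0$, with $Q$ projective and $W_0$ without projective summands. By \cite[Lemma 2.4]{Y}, there is a decomposition $P=P'\oplus P''$ such that $Q\subset P'$ is a direct sum of inclusions $P_{kb}\subset P_{ka}$. The component $W_0\to P'$ has image in $Q$ by Lemma \ref{key}(1). After changing the complement $W_0$, we have $W_0\subset P''$. Then $P'/Q$ is a summand of $M$, so $P'=Q$. Since $W\subset\rad P$, this forces $Q=0$.

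Give $\sigma W$ the flag $F$ induced from $\sigma P$. It has a complement in $\sigma P$ as a flagged space, so by (F1) we can write $P=P_1\oplus P_2$ with $\soc P_1=\soc W$. By (F2) and Lemma \ref{key}(3), we may assume $W\subset P_1$. Then $P_2$ is a summand of $M$. Thus $P_2=0$ and $M=M(W,F)$.
\end{proof}

For modules $M$ and $N$, put $e(M,N):=\dim\Ext^1_R(M,N)$ and
\[
c(M,N):=\dim\frac{\Hom_R(\Omega M,P_N)}{\Hom_R(P_M,P_N)|_{\Omega M}+\Hom_R(\Omega M,\Omega N)}.
\]
By Lemma \ref{key}(2), the denominator contains all maps vanishing on the socle. So \emph{$c(M,N)$ can be computed after applying $\sigma$ to all three spaces}. Since $\dim\Ext^n_R(M,N)=e(\Omega^{n-1}M,N)$, the next lemma expresses all extension groups through $c$ when $\pd M<\infty$.

\begin{lemma}
For all modules $M$ and $N$,
\begin{equation}\label{rec}
e(M,N)=c(M,N)+c(\Omega M,N)-c(\Omega M,P_N)+e(\Omega M,\Omega N).
\end{equation}
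In particular, $e(M,N)=c(M,N)$ if $\pd M\le1$.
\end{lemma}

\begin{proof}
By definition, $c(M,N)$ is the dimension of the cokernel of the first map in the exact sequence
\[
\Ext^1(M,\Omega N)\to\Ext^1(M,P_N)\to\Ext^1(M,N)\to\Ext^1(\Omega M,\Omega N)\to\Ext^1(\Omega M,P_N).
\]
For the same reason, the last map has rank $c(\Omega M,P_N)-c(\Omega M,N)$.
\end{proof}

Suppose that for each block $k$ we are given a \emph{chain}
\[
E_k=X_{k1}\supsetneq X_{k2}\supsetneq\cdots\supsetneq X_{kr_k}\supsetneq X_{k\infty}=0
\]
with $r_k\ge n_k$ and $X_{kl}=P_{kl}$ for $l\le n_k$. The \emph{arcs} of these chains are the modules
\[
[a,b)_k:=X_{ka}/X_{kb}\qquad(1\le a\le n_k,\ a<b).
\]
They are local and pairwise non-isomorphic.

\begin{lemma}\label{chain}
\begin{enumerate}
\item If $W$ is a direct sum of modules $X_{kb}$ with $b>n_k$, then every $M(W,F)$ is a direct sum of arcs.
\item We have
\begin{equation}\label{cross}
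c\bigl([a,b)_k,[a',b')_{k'}\bigr)=
\begin{cases}1&\text{if $k=k'$ and $a<a'\le b<b'$,}\\0&\text{otherwise.}\end{cases}
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that only one $k$ occurs. The socles of the summands $X_{kb}$ with $b\le t$ span, as $t$ varies, a second flag in $\sigma_kW$. Using the inclusions among the $X_{kb}$, we can lift every linear automorphism preserving this flag to an automorphism of $W$. Two flags in a vector space have a common adapted basis. Hence $(W,F)$ is a direct sum of flagged modules $(X_{kb},F')$. If $F'$ jumps at $a$, then $M(X_{kb},F')=[a,b)_k$.

(2) We may assume $b<\infty$. A map from $X_{kb}$ is nonzero on the socle if and only if it is injective. An injection $X_{kb}\to P_{k'a'}$ exists if and only if $k=k'$ and $a'\le b$. In that case, some injection extends to $P_{ka}$ if and only if $a'\le a$, and some injection has image in $X_{kb'}$ if and only if $b'\le b$.
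\end{proof}

The last result of this section adapts Bongartz's universal extension argument \cite{B}.

\begin{prop}\label{complete}
Let $d\ge1$, and suppose that there are only finitely many indecomposable torsionless modules of projective dimension less than $d$. Then every self-orthogonal $M$ with $\pd M\le d$ lies in $\add T$ for some $T\in\tilt_dR$. Consequently, $M$ is tilting if and only if it has $|R|$ non-isomorphic indecomposable summands.
\end{prop}

\begin{proof}
Let $\mathcal W$ consist of the torsionless $W$ with $\pd W<d$ and $\Ext^{>0}_R(W,M)=0$. This subcategory is resolving. It has finitely many indecomposables, so it is contravariantly finite. By \cite[Theorem 5.5]{AR}, it contains a tilting module $T_0$ with $\Ext^{>0}_R(\mathcal W,T_0)=0$. The injective hull $E_0$ of $T_0$ lies in $\add E$. Put $T_1:=E\oplus E_0/T_0$.

The class $\mathcal C:=\{X\mid\Omega X\in\mathcal W\}$ is closed under extensions and contains $M$ and $T_1$. For $X\in\mathcal C$ and $n\ge1$, we have
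\[
\Ext^n_R(X,T_1)\simeq\Ext^n_R(\Omega X,T_0)=0,\qquad \Ext^{n+1}_R(X,M)\simeq\Ext^n_R(\Omega X,M)=0.
\]
Choose an exact sequence $0\to M'\to L\to T_1\to0$ with $M'\in\add M$ such that $\Hom_R(M',M)\to\Ext^1_R(T_1,M)$ is onto. Then $L\in\mathcal C$ and $\Ext^1_R(L,M)=0$. Hence $\Ext_R^{>0}(M\oplus L,-)$ vanishes on $M$ and on $T_1$, and therefore on $L$. Moreover, $\thick(M\oplus L)$ contains $T_1$, hence $T_0$, hence $R$. So $M\oplus L$ is a tilting module of projective dimension at most $d$. The last assertion follows because a basic tilting module has $|R|$ indecomposable summands.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first show that $\tilt_2R$ is determined by combinatorial data, and then realize these data by a Nakayama algebra.

By Yamaura's list of modules of projective dimension one, the torsionless indecomposables among them are exactly the $V_{ka}$. They lie in $J_k$ by Lemma \ref{key}(1). Consider the chains
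\begin{equation}\label{chain2}
P_{k1}\supset\cdots\supset P_{kn_k}\supset V_{k1}\supset\cdots\supset V_{kc_k}\supset0,
\end{equation}
where the $V_{ka}$ are absent if $s(k)$ is terminal. By Proposition \ref{flag} and Lemma \ref{chain}(1), the indecomposable modules of projective dimension at most two are exactly the arcs of these chains. This proves Theorem \ref{thm2}(1).

The syzygy of $[a,b)_k$ is $[b,\infty)_k$ if $b\le n_k$. It is $[b-n_k,c_k+1)_i$ if $k$ is attached to $i$ and $n_k<b<\infty$. For arcs $M$ and $N$, formula \eqref{rec} gives
\begin{align*}
\dim\Ext^1_R(M,N)&=c(M,N)+c(\Omega M,N)-c(\Omega M,P_N)+c(\Omega M,\Omega N),\\
\dim\Ext^2_R(M,N)&=c(\Omega M,N),
\end{align*}
and every term is given by \eqref{cross}. By Proposition \ref{complete}, the elements of $\tilt_2R$ are the sets of $|R|$ arcs on which both expressions vanish. So this poset, together with the projective dimensions of its elements, depends only on the $n_i$ and the inner values of $s$. The next lemma therefore finishes the proof.

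\begin{lemma}
There is a Nakayama algebra $R'$ which, as a left Harada algebra, has the same numbers $n_i$ and the same attached blocks as $R$, with the same values of $s$ on the attached blocks.
\end{lemma}

\begin{proof}
Define a partial map $f$ on blocks by $f(k)=i$ if $k$ is attached to $i$. Call $k$ and $k'$ equivalent if $f^t(k)=f^t(k')$ for some $t\ge0$. An unattached block forms a class by itself, and $f$ induces an injective map from the other classes to the set of all classes. So the classes fall into cycles and into paths ending at an unattached block.

For distinct equivalent blocks $k,k'$, take $t$ with $f^t(k)\ne f^t(k')$ and $f^{t+1}(k)=f^{t+1}(k')$. Put $k<k'$ if $c_{f^t(k)}<c_{f^t(k')}$. Since $s$ is injective, this is a lexicographic total order on each class. Order the vertices $(k,l)$ of a class first by $k$ and then by $l$. By construction, $s$ is strictly increasing from the blocks of a class to the vertices of the next class.

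For a path of classes, list the vertices class by class as $1,\dots,n$. For a cycle, list them in the same way, periodically along $\mathbb Z$. If $x$ is a vertex of an attached block $k$, let $g(x)$ be the position of $s(k)$ in the next class. On the unattached block at the end of a path, put $g(x):=n$. Then $g$ is weakly increasing, $g(x)\ge x$, and the nonempty fibres of $g$ are exactly the blocks.

Hence there is a linear or cyclic Nakayama algebra whose projective module at $x$ has composition factors $x,x+1,\dots,g(x)$. This module is injective if $x$ is the first element of its fibre. Otherwise it is the radical of the projective module at $x-1$. Let $R'$ be the product of these algebras over all paths and cycles.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

To apply Proposition \ref{flag} once more, we need the socles of the modules
\[
W_{kla}:=P_{kl}/V_{ka}
\]
of projective dimension two, and the action of homomorphisms on these socles. We determine them first, and then construct the modules $M(Y)$.

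\begin{lemma}\label{ext_simple}
Let $k$ be attached to $i$, and let $y$ be a vertex.
\begin{enumerate}
\item For $2\le a\le c_k$, the space $\Ext^1_R(S_y,V_{ka})$ is $K$ if $y=(i,a-1)$, and zero otherwise.
\item The surjection $V_{k1}\to S_{i1}$ induces $\Ext^1_R(S_y,V_{k1})\simeq\Ext^1_R(S_y,S_{i1})$. Both spaces vanish if $y$ is inner.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c:=c_k$. If $y=(i',j)$ is inner, then $S_y=[j,j+1)_{i'}$ has projective dimension one, and both assertions follow from \eqref{cross}.

Let $y$ be terminal. Then a non-isomorphism $P_{i'j}\to P_y$ is not injective. If $j\ge2$, it extends to a non-isomorphism $P_{i',j-1}\to P_y$ by Lemma \ref{key}(2), so its image lies in $\rad^2P_y$. Thus $\Ext^1_R(S_y,S_{i'j})=0$ for $j\ge2$. This gives (1) and the injectivity in (2). It also shows that the projective cover $\pi:Q\to\rad P_y$ has $Q$ injective.

For surjectivity, we must lift a map $\varphi:\rad P_y\to S_{i1}$ to $V_{k1}$. Lift $\varphi\pi$ to $u:Q\to V_{k1}$, and suppose that $u(\ker\pi)\ne0$. Then $u(\ker\pi)$ contains the socle $S_{ic}$, so there is $z:P_{ic}\to\ker\pi$ with $uz\ne0$. Extend $z$ to $z':P_{i1}\to Q$. The nonzero map $uz':P_{i1}\to V_{k1}$ is onto, since $S_{i1}$ occurs only at the top of $V_{k1}$. Hence $\alpha:=\pi z'$ satisfies $\varphi\alpha\ne0$, and its image is not contained in $\rad^2P_y$.

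On the other hand, $\alpha(P_{ic})=0$, so the image of $\alpha$ is isomorphic to $P_{i1}/P_{i,c'+1}$ with $1\le c'<c$. Writing $y=(k',n_{k'})$, we get $s(k')=(i,c')$, and the image is $V_{k'1}$. The surjection $V_{k1}\to V_{k'1}$ kills the socle, so by Lemma \ref{key} it extends to a map $E_k\to J_{k'}=\rad P_y$. As $V_{k1}\subset\rad E_k$, we obtain $V_{k'1}\subset\rad^2P_y$, a contradiction. So $u$ factors through $\pi$.
\end{proof}

\begin{lemma}\label{socles}
For fixed $i$ and $a$, order the pairs $(k,l)$ with $k$ attached to $i$ and $c_k\ge a$ lexicographically by $(c_k,l)$.
\begin{enumerate}
\item If $a\ge2$, then $\soc W_{kla}=S_{i,a-1}$. If $a=1$, then $\Hom_R(S_y,W_{kl1})\simeq\Ext^1_R(S_y,S_{i1})$ for all $y$.
\item Each $W_{kla}$ other than the first embeds properly in its predecessor.
\item Let $k'$ be attached to $i'$. Under the identifications in (1), a map $W_{kl1}\to W_{k'l'1}$ acts on the socle by zero if $i\ne i'$, and by a scalar if $i=i'$. In the latter case, nonzero scalars occur if and only if $(k',l')\le(k,l)$.
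\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every submodule of $E_k$ is some $P_{kl'}$ or lies in $J_k$, and $V_{ka}\subset J_k$. So every simple submodule of $E_k/V_{ka}$ lies in $P_{kn_k}/V_{ka}$. Since $E_k$ is the injective hull of $V_{ka}$, the connecting map $\Hom_R(S_y,W_{kla})\to\Ext^1_R(S_y,V_{ka})$ is bijective. Now apply Lemma \ref{ext_simple}.

(2) This is clear within one block. If $c_k<c_{k'}$, extend the canonical surjection $V_{k'1}\to V_{k1}$ to a map $E_{k'}\to J_k$. It induces a non-surjective map $W_{k'1a}\to W_{kn_ka}$, and we claim that this map is bijective on socles. For $a\ge2$, the socles are $V_{k',a-1}/V_{k'a}$ and $V_{k,a-1}/V_{ka}$. For $a=1$, the claim follows from the naturality of the connecting map.

(3) The map lifts to the projective covers and restricts to a map $V_{k1}\to V_{k'1}$. By naturality, the action on socles is induced by the resulting map $S_{i1}\to S_{i'1}$ of tops. If the scalar is nonzero, the original map is injective. So the last assertion follows from (2) by comparing lengths.
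\end{proof}

By (1), the non-projective indecomposable torsionless modules of projective dimension at most two are of two kinds.

\emph{First kind.} These have a simple socle $S_{s(h)}$ with $s(h)=(i,a-1)$ inner. They are the $V_{hb}$ and the $W_{kla}$ with $k$ attached to $i$ and $c_k\ge a$. By Lemma \ref{socles}(2), these $W_{kla}$ can be embedded in $J_h$ as a descending sequence of submodules. Each contains $V_{k1}/V_{ka}\simeq V_{h1}$ properly. We insert them into the chain \eqref{chain2} of $h$, between $P_{hn_h}$ and $V_{h1}$. From now on, \emph{arcs} are those of the enlarged chains. They are the local modules of Theorem \ref{thm3}(1). The syzygy of a non-projective arc is again an arc.

\emph{Second kind.} These are the $W_v:=W_{kl1}$, where $v=(k,l)$ lies on a source arm of $\Delta$. Only terminal vertices occur in their socles.

Call a representation $Y$ of $\Delta$ \emph{central} if the arrows within source arms act injectively and, at each vertex of a sink arm, $Y$ is spanned by the images of the incoming arrows. An indecomposable $Y$ is central if and only if it is nonzero at the last vertex of some source arm. Indeed, necessity is clear. For sufficiency, decompose the restriction of $Y$ to a source arm into interval representations. Those missing the last vertex split off from $Y$, and the others have injective maps. For a sink arm, first prolong it by a new initial vertex, carrying the span of the images of the arrows from the source arms. The intervals missing this vertex split off, and the others have surjective maps.

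Let $Y$ be central, and let $Y_i$ be its space at the last vertex of the source arm of $i$. Along each source arm, choose spaces $H_u$ with $Y_v=\bigoplus_{u\le v}H_u$, and put
\[
W(Y):=\bigoplus_vW_v\otimes H_v.
\]
For terminal $s(h)$, Lemma \ref{socles}(1) gives
\[
\sigma_hW(Y)=\bigoplus_i\Ext^1_R(S_{s(h)},S_{i1})\otimes Y_i.
\]
We identify the arrows between arms with bases of these extension spaces. Then $Y$ provides surjections $\sigma_hW(Y)\to Y_{(h,l)}$ for $2\le l\le n_h$. Their kernels $F_{h,l-1}$ define a flag $F$, and we put
\[
M(Y):=M(W(Y),F).
\]

\begin{prop}\label{reps}
The assignment $Y\mapsto(W(Y),F)$ respects direct sums. It is a bijection from isomorphism classes of central representations to isomorphism classes of flagged modules whose underlying module is a direct sum of modules of the second kind.
\end{prop}

\begin{proof}
The spaces $H_v$ and the flag $F$ can be prescribed arbitrarily, so the map is onto. By Lemma \ref{socles}(3), the maps $\sigma W(Y)\to\sigma W(Y')$ induced by homomorphisms are exactly the $\bigoplus_i1\otimes f_i$, where $f$ is a morphism between the restrictions of $Y$ and $Y'$ to the source arms. Such a map determines $f$, because each $W_v$ has nonzero socle. It preserves the flags if and only if $f$ extends to a morphism $Y\to Y'$, and the extension is then unique. A homomorphism that is injective on the socle is injective. Hence $Y\simeq Y'$ if and only if the flagged modules are isomorphic.
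\end{proof}

Let $p_{hl}(Y)$ be the multiplicity of $P_{hl}$ in $P_{M(Y)}$. It is zero if $h$ is attached. Otherwise
\[
p_{hl}(Y)=\dim F_{hl}/F_{h,l-1}=\dim Y_{(h,l)}-\dim Y_{(h,l+1)},
\]
where $Y_{(h,1)}:=\sigma_hW(Y)$ and $Y_{(h,n_h+1)}:=0$. Thus $\Sigma(Y)$ consists of the vertices $v$ of $\Delta$ for which $P_v$ is a summand of $P_{W(Y)}\oplus P_{M(Y)}$.

\begin{prop}\label{values}
Let $Y$ and $Y'$ be central.
\begin{enumerate}
\item $c(M(Y),M(Y'))=\dim\Ext^1_\Delta(Y,Y')$.
\item $c([a,b)_h,M(Y))$ is $\sum_{a<l\le b}p_{hl}(Y)$ if $b<\infty$, and zero if $b=\infty$.
\item $c(M(Y),[a,b)_h)$ is zero if $b<\infty$, and $\sum_{l<a}p_{hl}(Y)$ if $b=\infty$.
\item $M(Y)$ is self-orthogonal if and only if $\Ext^1_\Delta(Y,Y)=0$ and $\Sigma(Y)$ is admissible.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Z$ be the space of linear maps $\sigma W(Y)\to\sigma W(Y')$ modulo the flag-preserving ones. By (F1) and (F2), the left-hand side is the dimension of the cokernel of $\Hom_R(W(Y),W(Y'))\to Z$.

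Let $0\to Q_1\to Q_0\to Y\to0$ be the minimal projective resolution over $\Delta$. Then $Q_0$ agrees with $Y$ on the source arms and has the space $\sigma_hW(Y)$ at each vertex $(h,l)$ of a sink arm. The representation $Q_1$ vanishes on the source arms and has $F_{h,l-1}$ at $(h,l)$. So $\Hom_\Delta(Q_0,Y')$ is the space of morphisms between the restrictions to the source arms. Also, $\Hom_\Delta(Q_1,Y')$ consists of the compatible families of maps $F_{h,l-1}\to\sigma_hW(Y')/F'_{h,l-1}$, and this space is $Z$. By the proof of Proposition \ref{reps}, the cokernel is $\Ext^1_\Delta(Y,Y')$.

(2), (3) If $h$ is attached, then the socles involved have no common simple summand, and all the numbers vanish. So let $s(h)$ be terminal, in which case $b\le n_h$ or $b=\infty$. For (2) with $b\le n_h$, applying $\sigma$ to the three spaces in the definition of $c$ gives $F_{hb}$, $F_{ha}$ and $0$. The last holds because $W(Y)$ lies in a sum of modules $J_k$, into none of which $P_{hb}$ embeds. For (3) with $b\le n_h$, use (F2) for maps $W(Y)\to P_{hb}$. For (3) with $b=\infty$, we obtain the linear forms on $\sigma_hW(Y)$ modulo those vanishing on $F_{h,a-1}$.

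(4) Put $M:=M(Y)$, $W:=\Omega M$ and $U:=\Omega W$. A summand $P_{kl}/V_{k1}$ of $W$, with $k$ attached to $i$, contributes the summand $[1,c_k+1)_i$ to $U$, and $c_k+1\le n_i$. From \eqref{cross} and (2) we get
\begin{gather*}
c(W,M)=c(W,P_M)=c(W,W)=c(U,U)=0,\\
c(U,W)=c(U,P_W),\qquad c(U,M)=c(U,P_M).
\end{gather*}
Now \eqref{rec} gives $e(W,W)=0$, and then
\[
e(M,M)=c(M,M),\qquad e(W,M)=c(U,P_W),\qquad e(U,M)=c(U,P_M).
\]
These are the dimensions of $\Ext^n_R(M,M)$ for $n=1,2,3$. The first is given by (1). By \eqref{cross}, the other two vanish if and only if, for each summand $[1,c_k+1)_i$ of $U$, none of $P_{i2},\dots,P_{i,c_k+1}$ is a summand of $P_W\oplus P_M$. This says that $\Sigma(Y)$ is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
(1) Let $(W,F)$ be a flagged module with $\pd W\le2$. Modules of the two kinds have no simple submodule in common. So $(W,F)$ is the direct sum of a flagged module of the first kind and one of the second kind. The assertion follows from Proposition \ref{flag}, Lemma \ref{chain}(1) and Proposition \ref{reps}.

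(2), (3) By Theorem \ref{thm2}(1), Proposition \ref{complete} applies with $d=3$. Syzygies and projective covers of the listed modules are known sums of arcs. Hence \eqref{rec}, \eqref{cross} and Proposition \ref{values} give all extension groups, and both assertions follow.

(4) A representation of $\Delta_\Sigma$ extends to $\Delta$ as follows. Working inwards along each arm, give each omitted vertex the space of its outer neighbour, joined by the identity, or zero if there is no such neighbour. This identifies the representations of $\Delta_\Sigma$ with a full extension-closed subcategory of those of $\Delta$. Its central objects are the central $Y$ with $\Sigma(Y)\subset\Sigma$, and only finitely many of its indecomposables are not central.

Subsets of admissible sets are admissible. So by (3), finitely many indecomposables occur as summands of modules in $\tilt_3R$ if and only if $\Delta_\Sigma$ has finitely many indecomposable rigid representations for each admissible $\Sigma$. This holds for a union of Dynkin quivers by Gabriel's theorem. Any other acyclic quiver has infinitely many indecomposable preprojective representations, and they are rigid.
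\end{proof}

\section{Proof of Theorem \ref{thm5}}

In this section we build Harada algebras from simple modules over self-injective algebras. We then choose these simple modules so that suitable shifts of them have a prescribed endomorphism algebra.

An object $U$ of a triangulated category is \emph{presilting} if $\Hom(U,U[n])=0$ for $n>0$, and \emph{silting} if moreover $\thick U$ is the whole category. Silting objects are ordered like tilting modules, and the tilting modules are the silting objects of $\mathrm K^{\mathrm b}(\proj R)$ with cohomology only in degree zero. We use two known reduction theorems.
\begin{itemize}
\item[(R1)] (Iyama--Yang \cite[Section 3]{IY}.) Let $E$ be a projective-injective $R$-module and $\mathcal U:=\mathrm K^{\mathrm b}(\proj R)/\thick E$. For modules $X,X'$ of finite projective dimension, $\Hom_{\mathcal U}(X,X')$ is $\Hom_R(X,X')$ modulo the maps factoring through $\add E$. Moreover, $E\oplus X$ is tilting if and only if $X$ is silting in $\mathcal U$.
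\item[(R2)] (Jasso \cite{J}; see also \cite{AIR} and \cite[Theorem 4.12]{DIRRT}.) For an algebra $\Gamma$, the poset of basic two-term silting complexes is isomorphic to $\stt\Gamma$. Those containing a given two-term presilting complex $U$ in their additive closure form an interval. It is isomorphic to $\stt C$, where $\md C$ is equivalent to $\{X\in\md\Gamma\mid\Hom(U,X)=0=\Hom(U,X[1])\}$.
\end{itemize}

The tilting modules in the next proof are obtained from projective modules by taking cosyzygies, as in \cite{IZ,PS}, except that each summand is shifted by its own amount.

\begin{prop}\label{interval}
Let $\Lambda$ be a basic self-injective algebra. Let $S_j$ be pairwise non-isomorphic non-projective simple modules, and let $a_j\ge0$ be integers. Suppose that in $\smd\Lambda$, for all $i$ and $j$,
\begin{enumerate}
\item[(a)] $\Hom(S_i,S_j[t])=0$ for $0<t<a_j$;
\item[(b)] $\Hom(S_i[t],S_j)=0$ for $0\le t<a_i-a_j$.
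\end{enumerate}
Let $A'$ be the algebra $\bigoplus_{a_i\ge a_j}\Hom(S_i[a_i],S_j[a_j])$, and put $d:=1+\max_ja_j$. Then $R:=\End_\Lambda(\Lambda\oplus\bigoplus_j\Omega S_j)$ is a left Harada algebra, and $\stt A'$ is isomorphic to an interval in $\tilt_dR$.
\end{prop}

\begin{proof}
Put $G:=\Lambda\oplus\bigoplus_j\Omega S_j$. For an indecomposable projective $\Lambda$-module $P$, the projective $R$-module $\Hom_\Lambda(G,P)$ is injective, and its radical is $\Hom_\Lambda(G,\rad P)$. The remaining indecomposable projectives $Q_j:=\Hom_\Lambda(G,\Omega S_j)$ are among these radicals. So $R$ is a left Harada algebra, with $E=\Hom_\Lambda(G,\Lambda)$.

By (a), applying $\Hom_\Lambda(G,-)$ to an injective resolution of $\Omega S_j$ gives an exact sequence $0\to Q_j\to E_j^0\to\cdots\to E_j^{a_j}$ with $E_j^t\in\add E$. So there are exact sequences
\begin{equation}\label{cosyz}
0\to Q_j^t\to E_j^t\to Q_j^{t+1}\to0\qquad(0\le t\le a_j)
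\end{equation}
with $Q_j^0=Q_j$. We have $\pd Q_j^t\le t$, and $Q_j^t\simeq Q_j[t]$ in $\mathcal U$.

The exact functor $\Hom_R(E,-):\md R\to\md\Lambda$ induces a triangle functor
\[
\mathcal U\to\mathrm D^{\mathrm b}(\md\Lambda)/\mathrm K^{\mathrm b}(\proj\Lambda)\simeq\smd\Lambda,\qquad Q_j\mapsto S_j[-1].
\]
The right adjoint of $\Hom_R(E,-)$ is $\Hom_\Lambda(G,-)$. Applying the adjunction with targets $\Omega S_j$ and $\Lambda$, and using (R1), we see that this triangle functor gives bijections
\[
\Hom_{\mathcal U}(Q_i[t],Q_j)\simeq\Hom(S_i[t],S_j)\qquad(0\le t\le a_i).
\]
For $t<0$ the left-hand side vanishes, since $\bigoplus_jQ_j$ is silting in $\mathcal U$. By (b), $\bigoplus_jQ_j[a_j]$ is therefore silting in $\mathcal U$, with endomorphism algebra $A'$. Hence
\[
T:=E\oplus\bigoplus_jQ_j^{a_j}\qquad\text{and}\qquad T':=E\oplus\bigoplus_jQ_j^{a_j+1}
\]
are tilting modules.

Apply (R2) to $\Gamma=\End_R(T)$ and its projective module $\Hom_R(T,E)$. Through the derived equivalence given by $T$, the silting complexes $U$ with $T\ge U\ge T[1]$ and $E\in\add U$ form an interval isomorphic to $\stt A'$. For such $U$, the sequences \eqref{cosyz} with $t=a_j$ give $U\ge T'$. Thus $U$ is an iterated extension of objects of $\add T'[-n]$ with $n\ge0$, and it has no cohomology in negative degrees. As $R\ge U\ge T'\ge R[d]$, it is a module of projective dimension at most $d$.
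\end{proof}

\begin{lemma}\label{fold}
Let $B$ be a basic triangular algebra and $\Se$ the Serre functor of $\mathrm D^{\mathrm b}(\md B)$. Let $S_j$ be finitely many pairwise non-isomorphic objects of the form $\Se^nS[n]$ with $S$ a simple module. If (a) and (b) hold in $\mathrm D^{\mathrm b}(\md B)$, and $A'$ and $d$ are defined as above, then $\stt A'$ is isomorphic to an interval in $\tilt_dR$ for some left Harada algebra $R$.
\end{lemma}

\begin{proof}
Let $\widehat B$ be the repetitive algebra, with Nakayama automorphism $\nu$. Happel's equivalence $\mathrm D^{\mathrm b}(\md B)\simeq\smd\widehat B$ extends the inclusion of $\md B$ \cite{H}. The Serre functor of $\smd\widehat B$ is $\nu[-1]$, so the $S_j$ correspond to simple $\widehat B$-modules. The push-down functor to the self-injective algebra $\Lambda:=\widehat B/\langle\nu^q\rangle$ preserves simple modules. The stable morphisms between the push-downs of $X$ and $X'$ form the space $\bigoplus_{r\in\mathbb Z}\underline{\Hom}(X,\nu^{qr}X')$. Only finitely many pairs $X,X'$ enter (a), (b) and $A'$, and each module has finite support. For large $q$, only $r=0$ contributes, and Proposition \ref{interval} applies.
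\end{proof}

\begin{proof}[Proof of Theorem \ref{thm5}(1)]
Let $B=KQ$. Take the simple projective modules $S_x$ with $a=2$, and the objects $\Se S_y[1]$, for $S_y$ simple injective, with $a=0$. Condition (a) holds because the $S_x$ are projective and $\Se S_y[1]=\tau S_y[2]$. By Serre duality, $\Hom(S_x[t],\Se S_y[1])=D\Hom(S_y,S_x[t-1])$. This is zero for $t=0,1$, and it is $D\Ext^1_B(S_y,S_x)\simeq\Hom_B(P_x,P_y)$ for $t=2$. So (b) holds and $A'\simeq KQ$.
\end{proof}

We now regard a basic algebra $A$ as a category, with $A(v,w)=\Hom_A(P_v,P_w)$. We say that $A$ has \emph{three layers} if its vertices are partitioned as $X_1\sqcup X_2\sqcup X_3$, every nonzero radical morphism goes from some $X_p$ to some $X_q$ with $p<q$, and each vertex of $X_3$ receives a nonzero morphism from $X_2$. The letters $x,y,z$ will range over $X_1,X_2,X_3$ respectively.

\begin{prop}\label{three}
Theorem \ref{thm5}(2) holds if $A$ has three layers.
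\end{prop}

\begin{proof}
We divide the argument into four steps.

(i) \emph{The algebra $B$.} Let $B_0$ be obtained from the full subcategory $X_1\sqcup X_2$ of $A$ by adding, for each $z$, a vertex $z^\circ$ whose projective module is simple, with
\[
B_0(z^\circ,v):=DA(v,z)\qquad(v\in X_1\sqcup X_2).
\]
The composite of $\xi\in DA(x,z)$ and $f\in A(x,y)$ is $\xi(-\circ f)\in DA(y,z)$. The canonical element of $\bigoplus_yDA(y,z)\otimes A(y,z)$ defines a monomorphism $P_{z^\circ}\to\bigoplus_yP_y\otimes A(y,z)$. Let $L_z$ be its cokernel.

Let $H$ be the path algebra of the linearly oriented quiver $A_4$ modulo the square of its radical. Let $S$ be its simple module of projective dimension three. Then $\Ext^t_H(S,H)=0$ for $t\le2$, and $S$ occurs just once as a composition factor of $H$. Let $B$ be obtained from $B_0\otimes H$ by one-point extensions, adding for each $z$ a vertex $z$ with $\rad P_z=L_z\otimes P_S$. We identify a vertex $v$ of $B_0$ with the vertex of $B$ whose projective module is $P_v\otimes P_S$. The algebra $B$ is triangular, and its quiver has no nontrivial path between two vertices of $X_1$, or between two vertices of $X_2$.

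(ii) \emph{The objects $\Se S_y$ and $\Se S_z$.} The projective resolution of $S_y$ involves only $B_0\otimes H$. So the K\"unneth formula gives $\Ext^t_B(S_y,B)=0$ for $t\le2$. In other words, $\Se S_y$ has cohomology only in degrees $\le-3$.

The module $S_z$ has the projective resolution
\[
0\to P_{z^\circ}\to\bigoplus_yP_y\otimes A(y,z)\to P_z\to S_z\to0.
\]
Apply $\Hom_B(-,P_v)$ to its projective terms. For $v\in X_2$ we get the identity of $DA(v,z)$. For $v\in X_3$ we get $\bigoplus_yDA(y,z)\otimes A(y,v)$ in the middle. It maps onto $\Hom_{B_0}(P_{z^\circ},L_v)$, with kernel spanned by the canonical element if $v=z$ and zero otherwise. So the complex is exact in these two cases. For all other $v$, only the term $\Hom_B(P_{z^\circ},P_v)$ can be nonzero. Hence $\Se S_z=C_z[2]$, where the module $C_z$ has $K$ at $z^\circ$, has $A(x,z)$ at each $x$, and vanishes elsewhere. Its minimal injective resolution is
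\begin{equation}\label{inj}
0\to C_z\to I_{z^\circ}\to\bigoplus_yI_y\otimes A(y,z)\to I_z\to0.
\end{equation}

(iii) \emph{Conditions (a) and (b).} We apply Lemma \ref{fold} to the objects
\[
S_x\quad(a=4),\qquad\Se S_y[1]\quad(a=2),\qquad\Se^2S_z[2]=\Se C_z[4]\quad(a=0).
\]
For the target $S_x$, condition (a) holds because there are no extensions among the $S_x$, while the other objects have cohomology in degrees $\le-4$. For the target $\Se S_y[1]$, the spaces in (a) are $D\Hom(S_y,S_x[-2])$, $\Ext^1_B(S_{y'},S_y)$ and $\Hom(C_z,S_y[-2])$, and all are zero. The spaces in (b) are
\[
D\Hom(S_y,S_x[t-1]),\quad\Ext_B^{3-t}(S_y,C_z)\quad(t=0,1),\qquad D\Hom(C_z,S_x[t-4])\quad(0\le t<4).
\]
The second vanishes by \eqref{inj}, and the others vanish trivially.

(iv) \emph{The algebra $A'$.} After a common shift, the objects $S_j[a_j]$ become $S_x[1]$, $\Se S_y$ and $\Se C_z[1]$. The module $S_x$ has the minimal injective copresentation $0\to S_x\to I_x\to\bigoplus_yI_y\otimes DA(x,y)$. Together with (ii) and Serre duality, this gives
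\begin{align*}
\Hom(S_x[1],\Se S_y)&=D\Ext^1_B(S_y,S_x)=A(x,y),\\
\Hom(\Se S_y,\Se C_z[1])&=\Ext^1_B(S_y,C_z)=A(y,z),\\
\Hom(S_x[1],\Se C_z[1])&=D\Hom_B(C_z,S_x)=A(x,z).
\end{align*}
It remains to compare compositions. An element $\xi\in DA(x,z)=\Hom_B(I_{z^\circ},I_x)$ restricts to the corresponding map $C_z\to S_x$. By the definition of composition in $B_0$, it extends to the next terms of the injective resolutions by the linear maps
\[
A(y,z)\to DA(x,y),\qquad g\mapsto\xi(g\circ-).
\]
So the Yoneda product of $\xi$ and $g\in\Ext^1_B(S_y,C_z)$ is $\xi(g\circ-)$. By the naturality of Serre duality, the composite of $f\in A(x,y)$ and $g\in A(y,z)$ in $A'$ is the linear form $\xi\mapsto\xi(gf)$, that is, $gf$. A global sign arising from conventions is removed by rescaling the $A(x,z)$. Within each layer the only morphisms are scalar endomorphisms. Thus $A'\simeq A$, and $d=5$.
\end{proof}

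The final step passes from a triangular algebra to one with three layers. It is modelled on the realization of algebras as universal localizations by Neeman, Ranicki and Schofield \cite{NRS}, combined with the iterated universal extensions of Dlab and Ringel \cite{DR}.

\begin{proof}[Proof of Theorem \ref{thm5}(2)]
We may assume that $A$ is basic, with vertices $1,\dots,r$ such that $A(v,w)=0$ for $v>w$. Define an algebra $A^\sharp$ with three layers and vertices $v_1,v_2,v_3$ $(1\le v\le r)$ by
\[
A^\sharp(v_p,w_q):=A(v,w)\qquad(p<q),
\]
with the composition of $A$. By Proposition \ref{three}, it suffices to find an interval in $\stt A^\sharp$ isomorphic to $\stt A$.

Let $Z_v$ be the direct sum of the two-term complexes $P_{v_1}\to P_{v_2}$ and $P_{v_1}\to P_{v_3}$ given by $1\in A(v,v)=K$. Consider the $A^\sharp$-modules $X$ with $\Hom(Z_v,X[n])=0$ for all $v$ and $n$. They are the modules on which all copies of the identities of $A$ act bijectively. If we use these bijections to identify the three spaces belonging to $v$, then the three copies of each element of $A$ act in the same way. Hence these modules form a category equivalent to $\md A$.

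We have $\Hom(Z_v,Z_w[1])=0$ for $v\ge w$. Starting from $U=Z_v$, for $w=v+1,\dots,r$ in turn, replace $U$ by the object $U'$ in a triangle
\[
Z_w^{\oplus n}\to U'\to U\to Z_w^{\oplus n}[1]
\]
whose last map is a left $\add Z_w[1]$-approximation. This step makes $\Hom(U,Z_w[1])$ vanish and preserves the vanishing for smaller $w$. The result $U_v$ is a two-term complex with $\Hom(U_v,Z_w[1])=0$ for all $w$. It is an iterated extension of $Z_v$ and copies of the $Z_w$ with $w>v$. So $\bigoplus_vU_v$ is presilting, and by descending induction on $v$ it generates the same thick subcategory as $\bigoplus_vZ_v$. Now (R2) gives the required interval.
\end{proof}

\section{Examples}

We close with two illustrations of Theorems \ref{thm2} and \ref{thm3}.

\begin{exam}
If no block is attached, then no module has projective dimension two, so every tilting module lies in $\tilt_1R$. This is the case for the block extensions considered at the end of \cite{Y}. If some block $k$ is attached, then $P_{k1}/V_{k1}$ is self-orthogonal by the formulas of Section 3. By Proposition \ref{complete}, it is a summand of a tilting module of projective dimension two. Thus Yamaura's list contains all tilting modules if and only if every $s(k)$ is terminal.
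\end{exam}

\begin{exam}
Let $\Lambda$ be a local self-injective algebra with radical $\mathfrak m$ and $r:=\dim\mathfrak m/\mathfrak m^2\ge2$, such as $K[x,y]/(x^2,y^2)$. Put $\overline\Lambda:=\Lambda/\soc\Lambda$, and consider the upper staircase factor algebra (see \cite{BO})
\[
R=\begin{pmatrix}
\Lambda&\overline\Lambda&\overline\Lambda&\overline\Lambda\\
\mathfrak m&\overline\Lambda&\overline\Lambda&\overline\Lambda\\
\mathfrak m&\mathfrak m&\Lambda&\Lambda\\
\mathfrak m&\mathfrak m&\mathfrak m&\Lambda
\end{pmatrix}.
\]
A Frobenius form of $\Lambda$ makes the first row dual to the first column, and the third row dual to the fourth column. So $R$ is a left Harada algebra with rows $P_{11}\supset P_{12}$ and $P_{21}\supset P_{22}$, and we have $s(1)=(1,1)$ and $s(2)=(2,2)$.

By Section 3, an element of $\tilt_2R$ is the direct sum of $P_{11}\oplus P_{21}$, one of $P_{12}$, $S_{11}$, $P_{11}/\soc P_{11}$, and one of $P_{22}$, $S_{21}$. The only arrows into $(1,1)$ in the quiver of $R$ are $r$ arrows from $(2,2)$. Hence $\Delta$ is
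\[
(1,1)\longrightarrow(1,2)\xrightarrow{\ r\text{ arrows}\ }(2,2).
\]
The set $\Sigma=\{(1,1),(2,2)\}$ is admissible, and $\Delta_\Sigma$ is the $r$-Kronecker quiver. Therefore
\[
|\tilt_1R|=4,\qquad|\tilt_2R|=6,\qquad|\tilt_3R|=\infty.
\]
\end{exam}

\end{document}
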